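\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Id}{{\bf 1}}
\newcommand{\Prp}{{\mathbb P}_3}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\GM}{G_{\rm bas}}
\newcommand{\GS}{G_{\rm sgn}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\sm}{\setminus}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Conway's game and the Mathieu group $M_{12}$]
{Conway's game and the Mathieu group $M_{12}$:\\ a proof by signed triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mathieu group, finite projective plane, Hadamard matrix, Golay code}
\subjclass[2020]{Primary 20B25; Secondary 20B20, 05B20, 51E20}

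\begin{abstract}
We give a short proof that Conway's game on the projective plane of order~$3$
produces the sharply quintuply transitive group $M_{12}$, and that its
signed version produces the nontrivial double cover $2M_{12}$.
Moving the hole around triangles shows that the signed group is transitive on
signed triples of counters, and an invariant Hadamard matrix shows that the
stabilizer of such a triple has order~$18$. The theorem then follows from the
identity $24\cdot22\cdot20\cdot18=2\cdot(12\cdot11\cdot10\cdot9\cdot8)$.
The argument uses no computer, no numbering of the points,
and no known generators of $M_{12}$.
\end{abstract}

\maketitle

\section{Introduction}

Sliding puzzles give rise to groups. In the $15$-puzzle, the rearrangements
of the tiles that leave the gap in its original square form an alternating group.
Conway~\cite{Conway} found a puzzle whose group is sporadic. Its board is the
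projective plane $\Prp$ of order~$3$, with a counter on every point except one,
the \emph{hole}. Any counter may slide into the hole, provided that the other two
counters on the line of the slide change places. The rearrangements that bring
the hole home form a group $\GM$, and this is the Mathieu group $M_{12}$.
In the \emph{signed game}, the two counters that change places are also turned
over, and the resulting group $\GS$ is the nontrivial double cover $2M_{12}$.
These two statements make up the main theorem of Conway, Elkies and
Martin~\cite[Theorem~3.5]{CEM}.

The proof in~\cite{CEM} has two halves. For the upper bound, the authors
analyze the ternary code spanned by the lines of $\Prp$, extract from it a Golay
code preserved by $\GS$, and quote the automorphism group of that code.
For the lower bound, they enumerate the positions by computer and exhibit move
sequences that realize three known generators of $M_{12}$. One more sequence, of
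twelve moves, turns over all the counters. Their second proof
\cite[Section~4]{CEM} replaces the code by a Hadamard matrix, but uses the same
generators.

Our proof rests on the observation that the signed game is the easier of the two.
We have
\begin{equation}\label{count}
24\cdot22\cdot20\cdot18\ =\ 2\cdot(12\cdot11\cdot10\cdot9\cdot8),
\end{equation}
and the left-hand side can be read off from the signed game by following only
three counters. They can be placed anywhere, with either side up, in
$24\cdot22\cdot20$ ways. If they are held in place on a line through the hole,
what remains is the group of $18$ dilatations of an affine plane.
The right-hand side of~\eqref{count} then turns this count into quintuple
transitivity. The only move sequence we need to evaluate is a single trip of the
hole around a triangle.

Section~\ref{game-section} describes the games and evaluates that sequence.
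Section~\ref{main-section} proves the theorem. In Section~\ref{golay-section} we
recover the realization of $\GS$ as the automorphism group of the ternary Golay
code, which is now a consequence of the theorem and plays no part in its proof.
Results about $M_{12}$, $2M_{12}$ and the Golay code are quoted only to put
names to objects whose properties have already been established.

Several ingredients come from earlier work. Both games are due to
Conway~\cite{Conway}; see also~\cite{Martin}, the survey~\cite{GGPS}, and the
exposition~\cite{GP}. (We know \cite{Conway} only through later accounts, and
\cite{GP} only through its summary.) Triangle moves go back to Conway. They are
used in~\cite{CEM,GGNS,KR}, and in~\cite{KR} they are combined, as here, with
conjugation by collineations. The Hadamard matrix of Section~\ref{main-section}
and its invariance are from~\cite[Section~4]{CEM}; we give a shorter verification.
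The automorphism group of the Hadamard matrix of order~$12$ was determined by
Hall~\cite{Hall}, and studying it by normalizing a few rows is a standard
method (see, e.g.,~\cite{Elkies}), of which Proposition~\ref{rigid-prop} is a
version. What we believe to be new is the lower bound by signed triples, and the
way it combines with that proposition to give the whole theorem.

\section{The plane and its two games}\label{game-section}

\subsection{Projective and affine planes}\label{plane-subsection}

Let $\PP$ be the set of $13$ points of the projective plane $\Prp$ over $\Ff_3$.
Every line has four points, every point is on four lines, and $\overline{pq}$
denotes the line through distinct points $p$ and~$q$. Fix a point $0$, the home of
the hole, and a line
$$
L=\{0,x,y,z\}.
$$
The other nine points form an affine plane $\Aff\cong\Ff_3^2$. Its twelve lines
come from the lines $m\ne L$, and two of them are parallel when they have the
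same point on~$L$.

Let $D$ be the group of the $18$ \emph{dilatations} $u\mapsto w\pm u$ of $\Aff$.
It consists of nine translations and nine \emph{half-turns} $u\mapsto w-u$.
The half-turns are its involutions, and are all conjugate under translations.
Each dilatation extends to a collineation of $\Prp$ fixing $L$ pointwise.

Recall that \emph{a permutation of $\Aff$ taking every line to a parallel line is
a dilatation, and is the identity if it fixes two points}. Indeed, such a
permutation is determined by the images of two points $u_1,u_2$, since each point
off $\overline{u_1u_2}$ is the intersection of a line through $u_1$ with a line
through~$u_2$, and the third point of $\overline{u_1u_2}$ is then forced.
There are at most $9\cdot2=|D|$ choices for these two images.

\subsection{The basic and signed games}

For $p\in\PP$, let $V_p$ be the real vector space with orthonormal basis
$\{e_q \mid q\ne p\}$. When the hole is at~$p$, we think of $e_q$ and $-e_q$ as a
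counter at~$q$ lying face up and face down. For a line $\{p,q,r,s\}$, the
\emph{move} $[p,q]$ is the isometry $V_p\to V_q$ given by
\begin{equation}\label{move}
e_q\mapsto e_p,\qquad e_r\mapsto-e_s,\qquad e_s\mapsto-e_r,
\end{equation}
and fixing the other nine basis vectors. Its inverse is $[q,p]$. A path of the
hole induces the composite
$$
[p_0,p_1,\dots,p_n]=[p_{n-1},p_n]\circ\dots\circ[p_0,p_1].
$$
The paths from $0$ to $0$ induce a group $\GS$ of \emph{signed permutations} of
$V_0$, that is, of linear maps permuting the $24$ vectors $\pm e_p$.
If $ge_p=\pm e_q$, we say that $g$ takes the point $p$ to the point~$q$, and that
it \emph{flips}~$p$ if the sign is negative. Thus $g$ may fix the point $p$ without
fixing the vector~$e_p$. The group $\GM$ of the basic game is the permutation
group induced by $\GS$ on $\PP\sm\{0\}$.

We regard a collineation $\alpha$ fixing $0$, and in particular a dilatation, as
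the signed permutation $e_p\mapsto e_{\alpha(p)}$. It conjugates
$[0,p_1,\dots,p_k,0]$ to $[0,\alpha(p_1),\dots,\alpha(p_k),0]$, and therefore
\emph{normalizes} $\GS$.

\subsection{Triangles}

For $p\ne0$, write $p',p''$ for the remaining two points of $\overline{0p}$.

\begin{lemma}\label{triangle-lemma}
Let $\{a,b,c,d\}$ be a line not containing~$0$. Then $\tau_{ab}=[0,a,b,0]$ is the
involution
$$
e_a\leftrightarrow e_b,\qquad e_c\leftrightarrow-e_d,\qquad
e_{a'}\leftrightarrow-e_{a''},\qquad e_{b'}\leftrightarrow-e_{b''}
$$
that fixes $e_{c'}$, $e_{c''}$, $e_{d'}$ and $e_{d''}$.
\end{lemma}

\begin{proof}
The counter at $a$ slides to~$0$, the counter at $b$ slides to~$a$, and the first
counter slides on to~$b$. Meanwhile the three moves exchange and flip the disjoint
pairs $\{a',a''\}$, $\{c,d\}$ and $\{b',b''\}$.
\end{proof}

\section{Signed triples, a Hadamard matrix, and the Mathieu group}
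\label{main-section}

\subsection{Transitivity on signed triples}

A \emph{signed triple} is an ordered triple $(\pm e_p,\pm e_q,\pm e_r)$ in $V_0$
with $p,q,r$ distinct. There are $24\cdot22\cdot20$ of them.

\begin{prop}\label{triple-prop}
$\GS$ is transitive on signed triples.
\end{prop}

\begin{proof}
For $d\in\{x,y,z\}$, let $T_d$ be the group generated by the $\tau_{ab}$ for which
$\{a,b,c,d\}$ is a line with $a,b,c\in\Aff$. Here $d',d''$ are the other two of
$x,y,z$, so by Lemma~\ref{triangle-lemma}, $T_d$ fixes the other two of
$e_x,e_y,e_z$.

Let $O$ be the orbit of $e_d$ under $T_d$. Since $\tau_{ab}e_d=-e_c$, and $c$ can
be any point of $\Aff$, the orbit contains $-e_c$ for every $c\in\Aff$. As
$a',a''\in\Aff$, it contains both $-e_{a''}$ and $\tau_{ab}(-e_{a'})=e_{a''}$.
So the orbits $O$ and $-O$ meet, and hence coincide. Thus $O$ consists of the
$20$ vectors $\pm e_p$ with $p\in\Aff\cup\{d\}$.

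It follows that $e_x$ has $24$ images under $\langle T_x,T_y,T_z\rangle$; that
$e_y$ has $22$ images under $\langle T_y,T_z\rangle$, which fixes~$e_x$; and that
$e_z$ has $20$ images under $T_z$, which fixes $e_x$ and~$e_y$.
\end{proof}

\subsection{An invariant of the game}

For $S\subseteq\PP$, let $v_S\in V_p$ have coordinate $-1$ at the points of
$S\sm\{p\}$ and $+1$ at the others.

\begin{defn}
The set $\HH_p\subset V_p$ consists of the $24$ vectors $\pm v_S$, where $S$ is
either a line missing~$p$ or the union of two distinct lines through~$p$.
\end{defn}

Any line $\ell=\{p,q,r,s\}$ through $p$ gives a way to list these vectors. For
each line $m\ne\ell$, put $h^p_m=v_m$ if $p\notin m$, and $h^p_m=v_{m\cup\ell}$ if
$p\in m$. Complementary pairs of lines through $p$ give opposite vectors, so
$\HH_p=\{\pm h^p_m\mid m\ne\ell\}$. Off $\ell$, the vector $h^p_m$ is negative
exactly on~$m$. On $\ell$, its coordinates record the point $m\cap\ell$:
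\begin{equation}\label{table}
\begin{array}{c|cccc}
m\cap\ell & p & q & r & s\\ \hline
\text{signs at }(q,r,s) & (-,-,-) & (-,+,+) & (+,-,+) & (+,+,-)
\end{array}
\end{equation}
Two of the twelve vectors $h^p_m$ differ in six places: all six are off $\ell$ if
their lines meet on~$\ell$, and otherwise four are off $\ell$ and two are on it.
So they are the columns of a Hadamard matrix.

\begin{prop}\label{invariant-prop}
The move $[p,q]$ takes $\HH_p$ to $\HH_q$.
\end{prop}

\begin{proof}
List both sets using $\ell=\overline{pq}=\{p,q,r,s\}$. The move changes nothing
off~$\ell$, and turns coordinates $(\lambda,\mu,\nu)$ at $(q,r,s)$ into
$(\lambda,-\nu,-\mu)$ at $(p,r,s)$. This exchanges the first two sign patterns
in~\eqref{table} and fixes the last two, which is just the effect of exchanging
the roles of $p$ and~$q$. Hence $h^p_m\mapsto h^q_m$ for every $m\neq\ell$.
\end{proof}

Let $A$ be the group of all signed permutations of $V_0$ preserving $\HH_0$.
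It contains $\GS$ by Proposition~\ref{invariant-prop}. By the definition of
$\HH_0$, it also contains $-\Id$ and every collineation fixing~$0$.
From now on we list $\HH_0$ using the line $L=\{0,x,y,z\}$, and write $h_m$
for~$h^0_m$.

\begin{prop}\label{rigid-prop}
Let $g\in A$ fix each of the points $x,y,z$.
\begin{enumerate}
\item If $g$ flips none of $x,y,z$, then $g\in D$.
\item If $g$ also fixes two points of $\Aff$, then $g=\pm\Id$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $g$ by $-g$ if necessary in~(2), we may assume in both parts that $g$
flips an even number of $x,y,z$. By~\eqref{table}, the $h_m$ are exactly the
members of $\HH_0$ whose coordinates at $x,y,z$ have product~$-1$. So $g$ permutes
them, say $gh_m=h_{m^*}$, and fixes their sum. A point of $\Aff$ lies on four of
the twelve lines, so this sum has coordinate $8-4=4$ at every point of~$\Aff$.
Therefore $g$ flips no point of $\Aff$, and it takes each affine line $m$
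to~$m^*$.

By~\eqref{table} again, for any one line $m$, the line $m^*$ is parallel to $m$
if and only if $g$ flips none of $x,y,z$. In view of
Section~\ref{plane-subsection}, this proves~(1). In~(2), the line through the two
fixed points has $m^*=m$, so $g$ flips none of $x,y,z$. It is then a dilatation
with two fixed points, and so is the identity.
\end{proof}

\subsection{The groups of the two games}

\begin{prop}\label{order-prop}
$\GS=A$, and this group has order $24\cdot22\cdot20\cdot18$.
\end{prop}

\begin{proof}
Let $K$ be the stabilizer of $(e_x,e_y,e_z)$ in $\GS$. By
Proposition~\ref{rigid-prop}(1), $K\subseteq D$. The involution $\tau_{ab}$ fixes
a signed triple, so by Proposition~\ref{triple-prop} it has a conjugate in~$K$.
Thus $K$ contains a half-turn. Translations normalize $\GS$ and fix
$e_x,e_y,e_z$, so $K$ contains all nine half-turns. With the identity, these make
up more than half of~$D$, whence $K=D$.

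Both $\GS$ and $A$ are therefore transitive on the $24\cdot22\cdot20$ signed
triples, and in both the stabilizer of $(e_x,e_y,e_z)$ is~$D$.
\end{proof}

\begin{prop}\label{square-prop}
$-\Id$ is a square in $\GS$.
\end{prop}

\begin{proof}
Take a line missing $0$ as the line at infinity of an affine plane with
origin~$0$, and let $\rho$ be the quarter-turn $(\xi,\eta)\mapsto(-\eta,\xi)$ of
that plane. This is a collineation fixing~$0$, so $\rho\in A=\GS$. It exchanges the
four points at infinity in pairs, say $a$ with $c$ and $b$ with~$d$. Its square
fixes each $p\in\{a,b,c,d\}$ and exchanges $p'$ with~$p''$.
By Lemma~\ref{triangle-lemma}, for each such $p$ the product $\tau_{ab}\tau_{cd}$
negates $e_p$ and exchanges $e_{p'}$ with $-e_{p''}$. That is,
$\tau_{ab}\tau_{cd}=-\rho^2$. Since $\rho\tau_{ab}\rho^{-1}=\tau_{cd}$, we get
$$
(\tau_{ab}\rho)^2=\tau_{ab}\tau_{cd}\,\rho^2=-\rho^4=-\Id. \qedhere
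$$
\end{proof}

It remains to name the groups. Up to relabelling, $M_{12}$ is the unique sharply
quintuply transitive group on $12$ points (Jordan; see~\cite[\S7.6]{DM}), and
$2M_{12}$ is its unique nonsplit central extension by a group of
order~$2$~\cite[pp.~31--33]{Atlas}.

\begin{thm}\label{main-thm}\quad
\begin{enumerate}
\item $\GM$ acts sharply quintuply transitively on $\PP\sm\{0\}$, and
$\GM\cong M_{12}$.
\item $\GS\cong2M_{12}$. Its center $Z=\{\Id,-\Id\}$ is its only normal subgroup
of order~$2$, and $\GS/Z\cong\GM\cong M_{12}$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose distinct $u_1,u_2\in\Aff$. By Propositions~\ref{rigid-prop}(2)
and~\ref{order-prop}, the stabilizer in $\GS$ of the quintuple of points
$(x,y,z,u_1,u_2)$ is exactly~$Z$. So the kernel of $\GS\to\GM$ is~$Z$, and
by~\eqref{count} the orbit of this quintuple has size
$$
|\GM|=\tfrac12|\GS|=12\cdot11\cdot10\cdot9\cdot8 .
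$$
This is the number of all ordered quintuples of distinct points of
$\PP\sm\{0\}$, which proves~(1).

A doubly transitive group of degree~$12$ has trivial center, so $Z$ is the center
of $\GS$; and any normal subgroup of order~$2$ is central. If $Z$ had a complement
in $\GS$, that complement would have index~$2$ and contain every square, contrary to
Proposition~\ref{square-prop}. So the extension does not split, which proves~(2).
\end{proof}

\section{The ternary Golay code}\label{golay-section}

In~\cite{CEM} the group $2M_{12}$ appears as the group of signed permutations
preserving the ternary Golay code. Up to signed permutation of the coordinates,
this is the unique linear code over $\Ff_3$ of length~$12$, dimension~$6$ and
minimal weight~$6$~\cite{Pless}. Let $\G\subset\Ff_3^{12}$ be the span of the
reductions of the vectors $h_m$ modulo~$3$.

\begin{prop}
$\G$ is a ternary Golay code, and $\Aut(\G)=\GS$.
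\end{prop}

\begin{proof}
The code is preserved by $\GS$. Since $h_m\cdot h_n\in\{0,12\}$, it is
self-orthogonal, so $\dim\G\le6$ and all weights are multiples of~$3$. By triple
transitivity, a word of weight~$3$ would have an image whose support met its own
in just one point, and these two words would not be orthogonal. The word $h_m-h_n$
has weight~$6$ for $m\ne n$, so by quintuple transitivity every set of five points
lies in the support of a word of weight~$6$. There are thus at least
$2\binom{12}{5}/6=264>3^5$ such words, and $\dim\G=6$.

Now lift a word of weight~$12$ to a vector $w\in V_0$ with coordinates $\pm1$. The
twelve integers $w\cdot h_m$ are even and divisible by~$3$, and their squares add
up to~$144$ because the $h_m$ form an orthogonal basis. They are congruent to one
another modulo~$4$, since $w\cdot(h_m-h_n)$ is a sum of six terms $\pm2$. They
cannot all be $\pm6$, so they all lie in $\{0,\pm12\}$. One of them is therefore
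$\pm12$, and $w\in\HH_0$. Hence $\HH_0$ reduces to the set of all words of
weight~$12$, and $\Aut(\G)\subseteq A=\GS$.
\end{proof}

\end{document}
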